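\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\Oish}{\widetilde{O}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\Link}{\mathrm{Link}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}[lemma]{Definition}

\title{Sparse and Lightweight Sublinear Additive Spanners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A subgraph of a weighted graph is an $(\alpha,\beta)$-spanner if it stretches each distance $d$ to at most $\alpha d+\beta$. A near-additive spanner is \emph{universal} if one subgraph achieves $\alpha=1+\eps$ for all $\eps>0$ at once, which makes its error sublinear in $d$. Thorup and Zwick (2006) gave universal \emph{emulators} with error $O(d^{1-1/k})$ and $O(n^{1+1/(2^{k+1}-1)})$ edges, for every fixed $k$. No subgraph was known to attain these bounds, even in unweighted graphs.

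We show that subgraphs attain them in all weighted graphs, and can be light as well. For every fixed $k\ge1$ we construct a spanner with $O(n^{1+1/(2^{k+1}-1)})$ edges, lightness $O(n^{1/2^k})$, and error $O(d^{1-1/k}W^{1/k})$, where $W$ is the heaviest edge weight on the shortest path in question. We also determine the optimal exponent of the lightness in two settings. It is $1/(2^k-1)$ when $k\ge2$ and the error is a small constant times $d^{1-1/k}W^{1/k}$, plus $O(W)$. It is $1/2$ for the purely additive error $(2+\eps)W$. The best lightness previously known for any error $O(W)$ was $O(n^{2/3})$.
\end{abstract}

\section{Introduction}

Let $G=(V,E,w)$ be an undirected graph with $n$ vertices and positive edge weights. A subgraph $H$ is called an \emph{$(\alpha,\beta)$-spanner} of $G$ when all $x,y\in V$ satisfy
\begin{equation}\label{eq:spanner}
d_H(x,y)\le\alpha\cdot d_G(x,y)+\beta .
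\end{equation}
Its \emph{size} is its number of edges, and its \emph{lightness} is its weight divided by that of a minimum spanning tree (MST). An \emph{emulator} satisfies \eqref{eq:spanner} and does not shorten any distance, but may use edges that are not in $G$. In weighted graphs the additive term has to scale with the weights. We write $W(x,y)$ for the heaviest edge weight on a shortest $x$-$y$ path, minimized over such paths. An $(\alpha,\beta W(\cdot,\cdot))$-spanner has additive term $\beta W(x,y)$ for the pair $x,y$.

Purely additive spanners ($\alpha=1$) with constant error may need $n^{4/3-o(1)}$ edges~\cite{AB17}. Elkin and Peleg~\cite{EP04} showed that unweighted graphs have far sparser \emph{near-additive} spanners, with $\alpha=1+\eps$, $\beta=O(\frac{\log\kappa}{\eps})^{\log\kappa}$ and size $O(\beta n^{1+1/\kappa})$. Thorup and Zwick~\cite{TZ06} then found an emulator with $O(kn^{1+1/(2^{k+1}-1)})$ edges that is \emph{universal}: it has stretch $(1+\eps,O(k/\eps)^{k-1})$ for all $\eps$ simultaneously. For fixed $k$, choosing $\eps$ separately for each distance $d$ gives the \emph{sublinear additive} error $O(d^{1-1/k})$. Abboud, Bodwin and Pettie~\cite{ABP18} proved that the exponent in this size bound is optimal.

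Whether a subgraph can do as well has remained open (see~\cite{ABP18,EN20}). For the same error, the spanners of~\cite{TZ06} have size $O(n^{1+1/(k+1)})$. Pettie~\cite{Pet09} lowered the exponent to $1+O((3/4)^k)$, and Chechik~\cite{Che13} obtained size $\Oish(n^{20/17})$ for $k=2$.\footnote{$\Oish$ suppresses factors polylogarithmic in $n$.} The best result is due to Tan and Zhang~\cite{TZ23}: for all constants $k\ge 2$ and $\delta>0$, size $O(n^{1+(1+\delta)/(2^{k+1}-1)})$ suffices for error $C(k,\delta)\cdot d^{1-1/k}$. All of these bounds are for unweighted graphs. For weighted graphs the gap is much wider, as the universal spanners of Elkin, Gitlitz and Neiman~\cite{EGN22} have size $O(kn+n^{1+1/((4/3)^k-1)})$.

Less is known about lightness. Ahmed et al.~\cite{ABHKS21} obtained lightness $O(n^{2/3})$ for the purely additive error $(4+\eps)W(\cdot,\cdot)$, with $\eps$ fixed. Among their questions are the lightness needed for error close to $2W(\cdot,\cdot)$, and whether additive spanners can be sparse and light together. Gitlitz, Neiman and Spence~\cite{GNS24} constructed $(1+\eps,O(\kappa/\eps)^\kappa W(\cdot,\cdot))$-spanners of size $O(\kappa n^{1+3/\kappa})$ and lightness $\Oish(n^{1/\kappa}/\eps)$. Their spanner is built for one value of $\eps$, so its error bound is linear in the distance.

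\subsection{Our Results}

Our main result is a universal spanner that matches the Thorup--Zwick emulator, applies to weighted graphs, and is light.

\begin{theorem}\label{thm:main}
There is an absolute constant $c$ such that, for every integer $k\ge1$, every weighted graph has a subgraph $H$ of
\[
\text{size }\ 2^{O(k)}\cdot n^{1+\frac{1}{2^{k+1}-1}}\qquad\text{and lightness }\ 2^{O(k)}\cdot n^{\frac1{2^k}}
\]
that is a $\left(1+\eps,\ c\,(ck/\eps)^{k-1}\cdot W(\cdot,\cdot)\right)$-spanner for all $0<\eps\le1$ simultaneously.
\end{theorem}

Write $d=d_G(x,y)$ and $W=W(x,y)\le d$. For fixed $k$, the choice $\eps=\min\{1,ck(W/d)^{1/k}\}$ gives
\[
d_H(x,y)\le d+O\big(d^{1-1/k}W^{1/k}\big).
\]
In unweighted graphs this removes the $\delta$ from the bound of~\cite{TZ23}. For $k=1$ it gives error $O(W(\cdot,\cdot))$ with size $O(n^{4/3})$ and lightness $O(\sqrt n)$ in the same subgraph. For $\kappa=2^k$ it gives lightness $\kappa^{O(1)}n^{1/\kappa}$, independent of $\eps$, with the additive term $O(\frac{\log\kappa}{\eps})^{\log\kappa}W(\cdot,\cdot)$ asked for in~\cite{GNS24}.

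To discuss optimality we recall the lower bound of~\cite{ABP18}. For every $k\ge2$ there is $c_k>0$ such that spanners of unweighted graphs with error $c_kd^{1-1/k}+O(1)$ need $n^{1+1/(2^k-1)-o(1)}$ edges in the worst case. They therefore need lightness $n^{1/(2^k-1)-o(1)}$. Applied with $k+1$, this shows that the size in Theorem~\ref{thm:main} is optimal up to $n^{o(1)}$. Our second result meets the lower bound in both size and lightness, for every $\zeta\le c_k$.

\begin{theorem}\label{thm:tight}
Fix an integer $k\ge2$ and $\zeta>0$. Every weighted graph has a subgraph $H$ of size $O(n^{1+1/(2^k-1)})$ and lightness $O(n^{1/(2^k-1)})$ such that, for all $x,y$ with $d=d_G(x,y)$ and $W=W(x,y)$,
\[
d_H(x,y)\le d+\zeta\, d^{1-1/k}W^{1/k}+O(W).
\]
The hidden constants depend only on $k$ and $\zeta$.
\end{theorem}

Finally, in the purely additive case we can make the error small.

\begin{theorem}\label{thm:two}
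For $0<\eps<1$, every weighted graph has a $(1,(2+\eps)W(\cdot,\cdot))$-spanner of size $\Oish(n^{3/2})$ and lightness $\Oish(\sqrt n/\eps^2)$.
\end{theorem}

Both exponents are optimal, since there are graphs of girth $6$ with $\Omega(n^{3/2})$ edges, and deleting any edge from them causes error at least $4$. Theorem~\ref{thm:two} is proved in Appendix~\ref{app:two}.

All our constructions are deterministic. We do not know whether the lightness in Theorem~\ref{thm:main} is optimal. For instance, when the error is a large constant times $W(\cdot,\cdot)$, the right exponent lies between $1/3$ and $1/2$.

\subsection{Technical Overview}

We use path buying~\cite{BKMP10} in its greedy form~\cite{Knu14,EGN23}, where added edges are charged to pairs of vertices whose distance drops. As in the pairwise spanners of~\cite{Kav17,ABHKS21}, a prefix and a suffix of each path are treated separately. The closest work is that of Tan and Zhang~\cite{TZ23}, who apply this step recursively. They cover the graph by balls, sort the balls into classes by size, and pass demand pairs down to pairwise spanners inside the balls. The cover and the classes cause the loss in their exponent.

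Our construction runs bottom-up and has neither a cover nor classes. Vertices have masses and edges have costs, normalized so that the total mass and the budget are both about $n$. For every short path we record a \emph{patch}, a set of edges that would fix the path if it were added. The invariant is that a patch costs at most $\theta$ times the mass of a ball around its path, and that no patch is needed when this mass is below a threshold $M$.

Now take a much longer path, whose ball has mass $v$. Set aside a prefix and a suffix that each have mass $\theta v$ near them. If the spanner has no good route between the two, buy all the patches along the path. Every vertex near the path then gets closer to a mass of about $\theta v$, so the price is $O(1/v)$ per improved pair. This is affordable, since a vertex has only mass $v$ of possible partners. What remains unfixed is the prefix and the suffix, and their patches cost $2\theta^2v$. Thus one round squares $\theta$, and it also divides $M$ by $\theta$. After $k$ rounds $M$ exceeds the total mass and no patches are left.

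Adding the prices $1/v$ over all scales would lose a factor $\log n$. We avoid this by making the prefix slightly longer and routing through the point of the path with the most mass around it. All distance scales and weight scales are served in a single sorted pass, so the aspect ratio plays no role.

The argument works for any masses and costs. Unit masses give the size bound. For lightness, we put the weight of the MST on the vertices as mass, and start from a new initial subgraph in which the relative error of an edge is proportional to the mass around it (Lemma~\ref{lem:edges}).

\subsection{Related Work}

Multiplicative spanners with stretch $(2\kappa-1)(1+\eps)$ have lightness $O(n^{1/\kappa})$ for fixed $\eps$~\cite{CW18}. Sparse purely additive spanners of weighted graphs are studied in~\cite{ABSKS20,ABHKS21,EGN23,LL24}, and light subsetwise ones in~\cite{AMN24}. When $\eps$ is given in advance, unweighted graphs have $(1+\eps,O(k/\eps)^{k-1})$-spanners whose size exceeds the Thorup--Zwick bound by a factor of at most $O(k/\eps)^{3/4}$~\cite{ABP18}. A precursor of Theorem~\ref{thm:two} appears in~\cite{GNS24}. It has stretch $(1+\eps,2(1+\eps)W_{\max})$, where $W_{\max}$ is the largest weight in the graph, and it assumes a lower bound on $W_{\max}$.

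\section{Preliminaries}

We assume that $G$ is simple and connected, that $n\ge2$, and that each edge is a shortest path between its ends (other edges can be deleted). Fix an MST $T$ and scale the weights so that $w(T)=n$. All distances are then at most $n$. Let $B_H(x,\rho)=\{z: d_H(x,z)\le\rho\}$. We drop the subscript from $d$ and $B$ when it is $G$.

A \emph{mass} is a function $\mu:V\to[1,\infty)$ with $\mu(V)\le3n$, where $\mu(S)=\sum_{z\in S}\mu(z)$. We use two masses: the constant $1$, and
\[
\mu_T(z)=1+\sum_{e\in T:\ z\in e}w(e).
\]

\begin{lemma}\label{lem:mst}
For $x\in V$ and $0\le\rho\le n$ we have $\mu_T(B_T(x,\rho))\ge\max\{1,\rho\}$.
\end{lemma}
\begin{proof}
The ball contains $x$, so its mass is at least $1$. If the ball is $V$, its mass is $3n$. Otherwise, follow a path in $T$ from $x$ until it first leaves the ball. This path is longer than $\rho$, and each of its edges has an end in the ball.
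\end{proof}

\begin{lemma}\label{lem:rank}
If $f\ge0$ is non-increasing and $u\in V$, then $\sum_{z}\mu(z)\,f\big(\mu(B(u,d(u,z)))\big)\le\int_0^\infty f$.
\end{lemma}
\begin{proof}
Order the vertices $z_1,z_2,\ldots$ by distance from $u$, and let $m_j=\mu(\{z_1,\ldots,z_j\})$, $m_0=0$. The $j$th term is at most $(m_j-m_{j-1})f(m_j)\le\int_{m_{j-1}}^{m_j}f$.
\end{proof}

Khuller, Raghavachari and Young~\cite{KRY95} showed that, for any root, there is a spanning tree of at most $3$ times the MST weight that stretches distances from the root by at most $2$. As in~\cite{GNS24}, we apply this with a new root joined to a nonempty set $N\subseteq V$ by edges of weight zero. The result is a \emph{shallow-light forest}. It has weight at most $3n$, and it joins each $x$ to some $\pi(x)\in N$ by a path of length at most $2d(x,N)$.

\section{A sparse and lightweight universal spanner}\label{sec:main}

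We describe one construction, which will be run with different inputs to control the lightness and the size. The inputs are integers $k,K\ge1$ and $r_{\max}$, a mass $\mu$, nonnegative edge costs, and a set $E_0\subseteq E$ of \emph{free} edges that belong to the spanner from the start. Only Theorem~\ref{thm:tight} uses $K>1$. Let $C=3300$ and $r_0=\max\{160,K\}$.

A \emph{$W$-path} is a shortest path whose edges outside $E_0$ have weight at most $W$. A \emph{scale} is a pair $(W,r)$, where $W$ is an edge weight of $G$ and $r\in[r_0,r_{\max}]$ is an integer. It defines the radii $\rho_i=Wr^{i-1}/K$ for $i\ge1$.

\begin{definition}[Segments and patches]
A \emph{level-$i$ segment} at scale $(W,r)$ is a pair $x\ne y$ joined by a $W$-path that has length at most $\rho_i$ or is a single edge. Its \emph{volume} is $\min\{\mu(B(x,4\rho_i)),\mu(B(y,4\rho_i))\}$, and its \emph{target} is
\[
\ell_i(x,y)=\Big(1+\frac{2C(i-1)}r\Big)d(x,y)+\frac{C\rho_i}r .
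\]
A \emph{patch} for it in a subgraph $H$ is a set $F\subseteq E$ with $d_{H\cup F}(x,y)\le\ell_i(x,y)$.
\end{definition}

\begin{definition}[Good subgraph]\label{def:good}
A subgraph $H\supseteq E_0$ is \emph{$(i,M,\theta,\delta)$-good} if the following hold at every scale, for every level-$i$ segment $x,y$, where $v$ denotes its volume:
\begin{itemize}
\item[(a)] the segment has a patch of cost at most $\theta v\cdot\max\{1,v/M\}^\delta$;
\item[(b)] if $v<M$, then $d_H(x,y)\le\ell_i(x,y)+\rho_iv/M$.
\end{itemize}
\end{definition}

Adding edges to $H$, or increasing $\delta$, preserves goodness.

To \emph{cut} a $W$-path from $x$ to $y$ at level $i$, start with $x_0=x$. Let $x_{j+1}$ be the last vertex after $x_j$ on the path that is within distance $\rho_i$ of $x_j$, or the successor of $x_j$ if there is none. Stop at $x_t=y$. Each \emph{piece} $x_{j-1},x_j$ is a level-$i$ segment. Also $d(x_j,x_{j+2})>\rho_i$, so $t\le2d(x,y)/\rho_i+1$ and
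\begin{equation}\label{eq:cut}
\sum_{j=1}^t\ell_i(x_{j-1},x_j)\le\Big(1+\frac{2Ci}r\Big)d(x,y)+\frac{C\rho_i}r .
\end{equation}

\subsubsection*{First phase: Preserving volume}

A very sparse subgraph cannot preserve all distances up to an absolute constant. It can, however, preserve the mass of all balls. The centers in the next proof are chosen by the greedy rule of Mettu and Plaxton~\cite{MP03}.

\begin{lemma}\label{lem:volume}
There is a subgraph $H_0$ of size $O(n\log n)$ and lightness $O(\log n)$ such that $\mu(B_{H_0}(x,20\rho))\ge\mu(B(x,\rho))/2$ for all $x\in V$ and $\rho\ge0$.
\end{lemma}
\begin{proof}
For each integer $j\ge0$ with $2^j\le\mu(V)$ we add one forest to $H_0$. Let $R(x)$ be the least radius with $\mu(B(x,R(x)))\ge2^j$. Starting from $N=\emptyset$, scan the vertices by non-decreasing $R$, and add $x$ to $N$ if $d(x,N)>3R(x)$. In the end $d(x,N)\le3R(x)$ for all $x$, and $d(s,s')>3\max\{R(s),R(s')\}$ for distinct $s,s'\in N$. Add the shallow-light forest of $N$ to $H_0$.

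If $s\in N$ and $z\in B(s,R(s))$, then $d(s,\pi(z))\le3R(s)$. Hence $\pi(z)=s$ and $d_{H_0}(s,z)\le2R(s)$. Now take any $x$ and let $s=\pi(x)$. Then $d_{H_0}(x,s)\le6R(x)$, so $R(s)\le7R(x)$. Therefore $B_{H_0}(x,20R(x))$ contains $B(s,R(s))$, whose mass is at least $2^j$. Given $x$ and $\rho$, use the $j$ with $2^j\le\mu(B(x,\rho))<2^{j+1}$, for which $R(x)\le\rho$.
\end{proof}

We start from $H=H_0\cup H_1$, where $H_1$ is a $(1,M_1,\theta_1,0)$-good subgraph. Suitable choices of $H_1$ are given in Sections~\ref{sec:light} and~\ref{sec:size}.

\subsubsection*{Second phase: Buying patches}

This phase has rounds $i=1,\ldots,k$. Define
\[
M_{i+1}=M_i/\theta_i,\qquad\theta_{i+1}=2\theta_i^2,\qquad\delta_i=5^{i-k-1}.
\]
We will show that $H$ is $(i,M_i,\theta_i,\delta_i)$-good when round $i$ begins. Fix a round, and write $M,\theta,\delta,M'$ for $M_i,\theta_i,\delta_i,M_{i+1}$. Note that $\delta\le1/5$.

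The round processes the level-$(i+1)$ segments of all scales together, \emph{in non-decreasing order of $\rho_i$}. A segment longer than $\rho_{i+1}\ge W$ is a free edge. The empty set is a patch for it, and we skip it. Let $x,y$ be any other segment, and let $v$ be its volume. Put $\rho=\rho_i$ and $\sigma=80\rho$, and cut its $W$-path at level $i$ into $x_0,\ldots,x_t$. Let $F_j$ be the patch that Definition~\ref{def:good}(a) provides for the piece $x_{j-1},x_j$. For $j\le l$ define
\[
\lambda(j,l)=\sum_{j<m\le l}\ell_i(x_{m-1},x_m),\qquad X(j,l)=d_H(x_j,x_l)-\lambda(j,l).
\]
The \emph{excess} $X$ refers to the current $H$. It never increases, and $X(j,l)\le X(j,m)+X(m,l)$ for $j\le m\le l$. To \emph{buy} an interval $[j,l]$ of indices is to add $F_{j+1},\ldots,F_l$ to $H$. Afterwards the excess between any two indices of that interval is at most $0$.

Let $U_j=\mu(B(x_j,4\rho))$ and $U[j,l]=U_j+\dots+U_l$, with empty sums equal to $0$. Set
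\[
\xi=\max\{1,v/M'\},\qquad a=M\xi^{1+3\delta},\qquad b=\max\{a,U_0,\ldots,U_t\},\qquad h=\sqrt{ab}.
\]
Thus $M\le a\le h\le b$. Let $p\le t$ be the largest index with $U[0,p-1]<a$, and let $q\ge0$ be the smallest index with $U[q+1,t]<a$. If $p\ge q$, we do nothing. Otherwise $U[0,p]\ge a$ and $U[q,t]\ge a$, and we use the following operation on intervals $I=[j_1,j_2]$ and $J=[j_3,j_4]$ with $j_2\le j_3$.
\begin{center}
$\Link(I,J)$: \ if $X(j,l)>10\sigma$ for all $j\in I$ and $l\in J$, buy $[j_1,j_4]$.
\end{center}

If $b=a$, perform $\Link([0,p],[q,t])$. If $b>a$, choose $m$ with $U_m=b$, so that $p\le m\le q$. Let $p'$ be the least index with $U[0,p']\ge h$, so that $p\le p'\le m$. Then take two steps:
\begin{enumerate}
\item Perform $\Link([0,p'],[m,m])$.
\item If $X(j,m)>20\sigma$ for all $j\le p$, buy $[0,p']$.
\end{enumerate}
Then take the same two steps from the other end of the path, with $q$ in the role of $p$. This completes the processing of the segment.

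\subsection{Stretch of the spanner}

\begin{lemma}\label{lem:round}
If $H$ is $(i,M,\theta,\delta)$-good before round $i$, then it is $(i+1,M',2\theta^2,5\delta)$-good afterwards. Moreover, the empty set is then a patch for every level-$(i+1)$ segment of volume less than $M'$.
\end{lemma}
\begin{proof}
Once a segment $x,y$ has been processed, there are indices $j\le l$ with
\begin{equation}\label{eq:bridge}
j\le p,\qquad l\ge q,\qquad X(j,l)\le40\sigma .
\end{equation}
Indeed, if $p\ge q$ we take $j=l=p$. If $p<q$ and $b=a$, the $\Link$ operation provides $j$ and $l$. In the remaining case, Step~1 leaves some $j^*\le p'$ with $X(j^*,m)\le10\sigma$. If Step~2 buys, then $X(0,m)\le X(0,j^*)+X(j^*,m)\le10\sigma$. So, whether or not it buys, some $j\le p$ has $X(j,m)\le20\sigma$. Symmetrically, some $l\ge q$ has $X(m,l)\le20\sigma$, and \eqref{eq:bridge} follows.

Since $40\sigma+2\rho+C\rho/r\le C\rho$, inequality \eqref{eq:cut} gives
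\begin{equation}\label{eq:room}
\lambda(0,t)+40\sigma+2\rho\le\ell_{i+1}(x,y).
\end{equation}
The volumes of the first $p$ pieces sum to at most $U[0,p-1]<a$. Likewise, those of the last $t-q$ pieces sum to less than $a$.

Suppose that $v<M'$, so that $a=M$. Condition~(b) applies to each of these pieces, and gives $d_H(x,x_j)\le\lambda(0,j)+\rho$ and $d_H(x_l,y)\le\lambda(l,t)+\rho$. By \eqref{eq:bridge} and \eqref{eq:room}, $d_H(x,y)\le\ell_{i+1}(x,y)$. So the empty set is a patch, and both conditions hold at level $i+1$.

Suppose that $v\ge M'$, so that $M\xi=\theta v$. By \eqref{eq:bridge} and \eqref{eq:room}, the union of $F_1,\ldots,F_p$ and $F_{q+1},\ldots,F_t$ is a patch. Its cost is at most
\[
2\theta a(a/M)^\delta=2\theta M\xi^{(1+3\delta)(1+\delta)}\le2\theta M\xi^{1+5\delta}=2\theta^2v\,\xi^{5\delta}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:stretch}
Suppose that
\begin{equation}\label{eq:condition}
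M_1>3n\,(2\theta_1)^{2^k-1}.
\end{equation}
Then after round $k$, for every $W>0$, every integer $r\in[r_0,r_{\max}]$, and all $x,y$ joined by a $W$-path,
\begin{equation}\label{eq:stretch}
d_H(x,y)\le\Big(1+\frac{2C(k+1)}r\Big)d(x,y)+\frac{Cr^{k-1}}K\cdot W .
\end{equation}
\end{lemma}
\begin{proof}
If all edges of the path are free, it lies in $H$. Otherwise we may lower $W$ to the weight of its heaviest non-free edge, so that $(W,r)$ is a scale. We have $2\theta_i=(2\theta_1)^{2^{i-1}}$, and hence $M_{k+1}\ge M_1(2\theta_1)^{-(2^k-1)}>\mu(V)$. By Lemma~\ref{lem:round} and induction, every level-$(k+1)$ segment meets its target in $H$ itself. Cut the path at level $k+1$ and apply \eqref{eq:cut}.
\end{proof}

\subsection{Cost of the patches}

\begin{lemma}\label{lem:cost}
The edges added in round $i$ cost $O(kn/\delta_i)$. Hence the second phase costs $O(k5^kn)$ in total.
\end{lemma}
\begin{proof}
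Consider the processing of one segment $x,y$. Let $S_j=B_{H_0}(x_j,\sigma)$ and $S[j,l]=S_j\cup\dots\cup S_l$. By Lemma~\ref{lem:volume}, $\mu(S_j)\ge U_j/2$. The points $x_j$ lie on a shortest path and $d(x_j,x_{j+2})>\rho$, so $S_j$ and $S_l$ are disjoint when $|j-l|\ge320$. Consequently
\begin{equation}\label{eq:tube}
\mu(S[j,l])\ge U[j,l]/640 .
\end{equation}
Each target is at least the length of its piece, and $d(x,y)\le r\rho$. So \eqref{eq:cut} gives
\begin{equation}\label{eq:slack}
\lambda(j,l)-d(x_j,x_l)\le\lambda(0,t)-d(x,y)=O(k\sigma).
\end{equation}
Put $g=\theta(b/M)^\delta$. By condition~(a), $\cost(F_j)\le g\min\{U_{j-1},U_j\}$.

Say that a purchase \emph{improves} an ordered pair $(u,z)$ of vertices in $S[0,t]$ if it decreases $d_H(u,z)$ by at least $\sigma$. Give this pair the mass $\mu(u)\mu(z)$. We claim that every purchase has a set $\Pi$ of improved pairs such that
\begin{itemize}
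\item[(i)] the purchase costs at most $O(g/h)$ times the total mass of $\Pi$, and
\item[(ii)] after the purchase, $d_H(u,z)\le d(u,z)+O(k\sigma)$ for all $(u,z)\in\Pi$.
\end{itemize}

\emph{A purchase by $\Link(I,J)$.} Let $j_1\le j\le l\le j_4$, $u\in S_j$ and $z\in S_l$. After the purchase $d_H(u,z)\le\lambda(j,l)+2\sigma$. Since $d(u,z)\ge d(x_j,x_l)-2\sigma$, inequality \eqref{eq:slack} gives the bound in (ii). Before the purchase $d_H(u,z)\ge\lambda(j,l)+X(j,l)-2\sigma$. So if $X(j,l)\ge5\sigma$ held before the purchase, then all pairs between $S_j$ and $S_l$ are improved.

Fix $l\in[j_1,j_4]$. If $l\in I$, its excess to every index of $J$ was above $10\sigma$. If $l\in J$, the same holds with $I$ in place of $J$. If $l$ lies between $I$ and $J$, then by subadditivity its excess was above $5\sigma$ either to every index of $I$ or to every index of $J$. Thus each vertex of $S[j_1,j_4]$ forms an improved pair with all of $S[j_1,j_2]$ or with all of $S[j_3,j_4]$. Let $\Pi$ consist of these pairs. In every call, $U[j_1,j_2]\ge h$ and $U[j_3,j_4]\ge h$. By \eqref{eq:tube}, $\Pi$ has mass $\Omega(h\cdot U[j_1,j_4])$, while the purchase costs at most $g\cdot U[j_1,j_4]$.

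\emph{A purchase in Step 2.} Step~1 left some $j^*\le p'$ with $X(j^*,m)\le10\sigma$. Since Step~2 buys, $j^*>p$. So for every $j\le p$, the excess $X(j,m)$ falls from above $20\sigma$ to at most $10\sigma$. All pairs of $\Pi=S[0,p]\times S_m$ are therefore improved, and they satisfy (ii) by \eqref{eq:slack}. Their mass is $\Omega(ab)=\Omega(h^2)$, while the cost is at most $g\cdot U[0,p'-1]<gh$. The other end of the path is symmetric. This proves the claim.

We charge each purchase to its set $\Pi$, in proportion to mass. Define
\[
f(s)=\frac1{M'}\max\{1,s/M'\}^{-1-\delta},\qquad\text{so that}\qquad\int_0^\infty f=1+\frac1\delta .
\]
Since $b\ge a$ and $\delta\le1/5$,
\[
\frac gh=\frac{\theta(b/M)^\delta}{\sqrt{ab}}\le\frac{\theta(a/M)^\delta}a=\frac{\xi^{-(1+3\delta)(1-\delta)}}{M'}\le f(v).
\]
Let $(u,z)\in\Pi$. Both vertices are within $\sigma\le\rho_{i+1}/2$ of the path, whose length is at most $\rho_{i+1}$. Hence $B(u,d(u,z))$ is contained in both $B(x,4\rho_{i+1})$ and $B(y,4\rho_{i+1})$, and its mass is at most $v$. The charge to $(u,z)$ is therefore
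\[
O(1)\cdot\mu(u)\mu(z)\,f\big(\mu(B(u,d(u,z)))\big),
\]
a bound that does not depend on the segment or on its scale.

Finally, a pair is charged $O(k)$ times in the whole round. After its first charge, its error $d_H(u,z)-d(u,z)$ is $O(k\sigma)$ by (ii). Each later charge lowers the error by at least this same $\sigma$, because the segments are processed in non-decreasing order of $\sigma$. By Lemma~\ref{lem:rank}, the total charge is $O(k)\cdot\mu(V)(1+1/\delta)=O(kn/\delta)$.
\end{proof}

\subsection{Lightness of the spanner}\label{sec:light}

In this subsection $\mu=\mu_T$ and $E_0=\emptyset$. The next lemma provides the initial subgraph.

\begin{lemma}\label{lem:edges}
Let $M\ge1$ and $0<\gamma\le1$. Name the ends of each edge $e$ as $x_e,y_e$, and let $v_e=\mu(B(x_e,(1+\gamma)w(e)))$. There is a subgraph $H_1\supseteq T$ of size $O(nM)$ and lightness $O(M/\gamma)$ such that
\[
d_{H_1}(x_e,y_e)\le(1+\gamma v_e/M)\,w(e)\qquad\text{whenever }v_e\le M .
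\]
\end{lemma}
\begin{proof}
Let $\Lambda=8M/\gamma$. For edges with $v_e\le M$, let $s_e=w(e)v_e/\Lambda\le\gamma w(e)/8$. Starting from $T$, scan these edges by non-decreasing $s_e$, and add $e$ if the current distance between its ends exceeds $w(e)+8s_e$. This gives the distance bound. For the size, fix a vertex $x$ and let $e$ be the heaviest scanned edge with $x_e=x$. The ball $B(x,w(e))$ has at most $M$ vertices, so at most $M$ scanned edges have $x_e=x$.

To bound the weight, charge each added edge $e$ to the pairs $(u,z)\in B_T(x_e,s_e)\times B_T(y_e,s_e)$, in proportion to $\mu(u)\mu(z)$. Suppose that a pair is charged by $e$ and later by $e'$. Then $w(e)=d(x_e,y_e)\le w(e')+2(s_e+s_{e'})$. So when $e'$ was scanned, $T\cup\{e\}$ already joined its ends by a path of length at most
\[
w(e)+2(s_e+s_{e'})\le w(e')+4(s_e+s_{e'})\le w(e')+8s_{e'},
\]
a contradiction. Each pair is thus charged at most once.

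Fix $u$, and write $D_z=d(u,z)$ and $m_z=\mu(B(u,D_z))$. If $e$ charges $(u,z)$, then $|D_z-w(e)|\le2s_e\le w(e)/4$. Also $m_z\le v_e$, since $s_e+D_z\le(1+\gamma)w(e)$. By Lemma~\ref{lem:mst}, the charge divided by $\mu(u)\mu(z)$ is at most
\[
\frac{w(e)}{\max\{1,s_e\}^2}=\min\Big\{w(e),\frac{\Lambda^2}{w(e)v_e^2}\Big\}\le2\min\Big\{D_z,\frac{\Lambda^2}{D_zm_z^2}\Big\}.
\]
Split the vertices $z$ into two groups. In the group with $D_zm_z\le\Lambda$, let $z'$ be the farthest from $u$. Over this group, $\sum\mu(z)D_z\le D_{z'}m_{z'}\le\Lambda$. In the other group, let $z''$ be the closest to $u$. Over that group, Lemma~\ref{lem:rank} with $f(s)=\max\{s,m_{z''}\}^{-2}$ gives
\[
\sum\mu(z)\frac{\Lambda^2}{D_zm_z^2}\le\frac{\Lambda^2}{D_{z''}}\cdot\frac2{m_{z''}}\le2\Lambda .
\]
The added edges therefore weigh at most $6\Lambda\mu(V)=O(nM/\gamma)$.
\end{proof}

\begin{lemma}\label{lem:light}
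For $E_0=\emptyset$ and any $k,K,r_{\max}$, there is a subgraph $H\supseteq T$ that satisfies the conclusion of Lemma~\ref{lem:stretch} and has lightness $2^{O(k)}Kn^{1/(2^k-1)}$. For $K=1$ there is one with lightness $2^{O(k)}n^{1/2^k}$.
\end{lemma}
\begin{proof}
Set $\cost(e)=w(e)/L$ for a parameter $L$. A level-$1$ segment has length at most $W$, and by Lemma~\ref{lem:mst} its volume $v$ is at least $\rho_1=W/K$. Its own path is thus a patch of cost at most $Kv/L$. So condition~(a) always holds with $\theta_1=K/L$ and $\delta=0$.

For the first bound take $H_1=T$ and $M_1=1$, which makes condition~(b) vacuous. Then \eqref{eq:condition} holds for $L=8Kn^{1/(2^k-1)}$.

For the second bound take $M_1=L$, and let $H_1$ be given by Lemma~\ref{lem:edges} with $M=L$ and $\gamma=1$. If a level-$1$ segment $x,y$ has volume $v<L$, then each edge $e$ of its path has $v_e\le v$. Hence $d_{H_1}(x,y)\le(1+v/L)d(x,y)\le d(x,y)+\rho_1v/L$, which gives condition~(b). Now \eqref{eq:condition} holds for $L=4n^{1/2^k}$.

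In both cases Lemmas~\ref{lem:volume} and~\ref{lem:cost} bound the lightness by $O(\log n+k5^kL)$. The first term is absorbed, because $\log n=O(2^kn^{1/2^{k+1}})$.
\end{proof}

\subsection{Size of the spanner}\label{sec:size}

Here the initial subgraph is the light initialization of Ahmed et al.~\cite{ABSKS20}. The count of missing edges below is essentially their lemma, and we include the short argument.

\begin{lemma}\label{lem:size}
For $K=1$ and any $k,r_{\max},E_0$, there is a subgraph $H\supseteq E_0$ that satisfies the conclusion of Lemma~\ref{lem:stretch} and has $2^{O(k)}n^{1+1/(2^{k+1}-1)}$ edges outside $E_0$.
\end{lemma}
\begin{proof}
Let $L=\lceil4n^{1/(2^{k+1}-1)}\rceil$, $\mu\equiv1$ and $\cost(e)=1/L$. Let $H_1$ consist of $E_0$ and the $L$ lightest edges at each vertex (all of them, if there are fewer). We claim that $H_1$ is $(1,L,7/L^2,0)$-good.

Take a level-$1$ segment of volume $v$. Let $e_1,\ldots,e_m$ be the edges of its path that are missing from $H_1$, in order, and let $w_j=w(e_j)$. If $m=0$ there is nothing to prove. Otherwise the segment has length at most $W$. Each end of $e_j$ has $L$ neighbors within distance $w_j$, and they lie in both balls that define $v$. So $v\ge L$, and condition~(b) holds.

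Let $A=\{j>1:w_j\le w_{j-1}\}$ and $A'=\{j<m:w_j\le w_{j+1}\}$, so that $|A|+|A'|\ge m-1$. For $j\in A$, consider the $L$ neighbors of the first end of $e_j$. If a vertex is counted for both $j$ and $l>j$, then, as the path is shortest,
\[
w_j+\dots+w_{l-1}\le w_j+w_l\le w_j+w_{l-1}.
\]
This forces $l\le j+2$. So each vertex is counted at most three times, and $|A|L\le3v$. Reversing the path gives $|A'|L\le3v$. Thus $m\le1+6v/L\le7v/L$, and the missing edges form a patch of cost at most $7v/L^2$. This proves the claim.

Condition \eqref{eq:condition} holds, since $L(L^2/14)^{2^k-1}\ge4(L/4)^{2^{k+1}-1}\ge4n$. By Lemmas~\ref{lem:volume} and~\ref{lem:cost}, there are $O(n\log n+k5^knL)$ edges outside $E_0$. The first term is absorbed as before.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:tight}}

In both proofs we build a light spanner $H'\supseteq T$ by Lemma~\ref{lem:light} and then sparsify it. Given a threshold $\tau$, let $E_0$ be the set of edges of $H'$ heavier than $\tau$. Let $G'$ consist of $E_0$ and all edges of $G$ of weight at most $\tau$, so that $H'\subseteq G'\subseteq G$. Apply Lemma~\ref{lem:size} to $G'$ and $E_0$, and call the result $H$. If $H$ has $Z$ edges outside $E_0$, then
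\begin{equation}\label{eq:both}
|E(H)|\le w(H')/\tau+Z,\qquad w(H)\le w(H')+\tau Z .
\end{equation}

Fix $x\ne y$, and let $d=d_G(x,y)$ and $W=W(x,y)$, so that $W\le d\le nW$. The pair is joined by a $W$-path \emph{of $G'$}. Indeed, if $W\le\tau$, then its shortest path in $G$ survives in $G'$. If $W>\tau$, then every shortest path of $G'$ is a $W$-path. So \eqref{eq:stretch} bounds $d_H(x,y)$ in terms of $W$ and $d_{G'}(x,y)\le d_{H'}(x,y)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Use $k$, $K=1$ and $r_{\max}=6C(k+1)n$ in both stages, with $H'$ of lightness $2^{O(k)}n^{1/2^k}$. Set $\tau=n^{1/2^k-1/(2^{k+1}-1)}$. The size and lightness follow from \eqref{eq:both}.

For $1/n\le\eps\le1$, let $r=\lceil6C(k+1)/\eps\rceil$. Two applications of \eqref{eq:stretch} give
\[
d_H(x,y)\le(1+\eps/3)^2d+3Cr^{k-1}W\le(1+\eps)d+3Cr^{k-1}W .
\]
For $\eps<1/n$, use the bound for $1/n$ together with $d/n\le W$. In both cases the additive term is at most $c(ck/\eps)^{k-1}W$ for an absolute constant $c$.
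\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
Choose $K$ so that $C(4k+5)K^{-1/k}\le\zeta/2$, and let $r_{\max}=160Kn$. Take $H'$ from the first part of Lemma~\ref{lem:light}. Using $r=\max\{r_0,\lfloor(Kd/W)^{1/k}\rfloor\}$ in \eqref{eq:stretch}, we get
\[
d_{H'}(x,y)\le d+\tfrac\zeta2\,d^{1-1/k}W^{1/k}+O(W),
\]
and in particular $d_{H'}(x,y)=O(d)$. Now sparsify with $\tau=1$, using Lemma~\ref{lem:size} with $k-1$ in place of $k$. The size and lightness follow from \eqref{eq:both}. By \eqref{eq:stretch} with $r=\max\{160,\lfloor(d/W)^{1/(k-1)}\rfloor\}$, this stage adds an error of
\[
O\big(W(d/W)^{1-1/(k-1)}\big)\le\tfrac\zeta2\,W(d/W)^{1-1/k}+O(W).\qedhere
\]
\end{proof}

\appendix

\section{A lightweight \texorpdfstring{$(1,(2+\eps)W(\cdot,\cdot))$}{(1,(2+eps)W)}-spanner}\label{app:two}

Throughout this appendix $\mu=\mu_T$. We first prove an additive analogue of the shallow-light tree.

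\begin{lemma}\label{lem:source}
Let $s\in V$ and $0<\gamma\le1$. Suppose we are given finitely many pairs $(Q,W)$, where $0<W\le2n$ and $Q$ is a simple path from $s$ to a vertex $y_Q$, with edges of weight at most $W$ and $w(Q)\le d(s,y_Q)+2W$. Then there is a spanning tree $T_s$ of lightness $O(\gamma^{-2}\log^2n)$ with $d_{T_s}(s,y_Q)\le w(Q)+\gamma W$ for every given pair.
\end{lemma}
\begin{proof}
Start with $H=T$ and process the pairs by non-decreasing $W$. Let $h=\lceil\log_2n\rceil$. For the current pair let $\eta=\gamma W/h$, and define the excess of $z\in Q$ as $d_H(s,z)-w(Q[s,z])$. Let $Q_j$ be the longest suffix of $Q$ of length at most $(2^j-1)W$. Then $Q_h=Q$, and $Q_0$ is the single vertex $y_Q$.

For $j=h,h-1,\ldots,0$ we ensure that some vertex of $Q_j$ has excess at most $(h-j)\eta$. For $j=0$ this is the required distance bound. For $j=h$ the vertex $s$ will do. If the condition fails for some $j<h$, add $Q_{j+1}$ to $H$, at weight at most $2^{j+1}W$. The vertex that works for $j+1$ is not in $Q_j$, so it precedes $Q_j$. Hence the excess of every vertex of $Q_j$ falls to at most $(h-j-1)\eta$, a drop of more than $\eta$.

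In this case $Q_j\ne Q$, so $w(Q_j)>(2^j-2)W$. Thus $Q_j$ contains $\Omega(2^j)$ vertices that are pairwise at least $3W$ apart along $Q$. They are at least $W$ apart in $G$, because every subpath of $Q$ is within $2W$ of shortest. By Lemma~\ref{lem:mst}, the balls of radius $\eta/4$ around them in $T$, which are disjoint, have total mass $\Omega(2^j\eta)$. We charge the added weight to the vertices of these balls, at a rate of $O(h/\gamma)$ per unit of mass.

For each charged vertex $u$, the distance $d_H(s,u)$ drops by at least $\eta/2$ and becomes at most $d(s,u)+4W$. By the processing order, $u$ is charged $O(h/\gamma)$ times. So $w(H)=O(nh^2/\gamma^2)$, and we let $T_s$ be a shortest-path tree of $H$ rooted at $s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Let $\gamma=\eps/6$ and $M=\sqrt n$, and take $H_1$ from Lemma~\ref{lem:edges}. For each pair $x\ne y$, fix a shortest path $P$ whose heaviest edge has weight $W=W(x,y)$. Let $N(P)$ be the set of vertices within distance $(1+\gamma)W$ of a vertex of $P$.

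Suppose that $\mu(N(P))\le M$. Then $v_e\le M$ for every $e\in P$. A vertex $z$ contributes to $v_e$ only if $z\in N(P)$ and $d(z,x_e)\le2W$. For a fixed $z$, these ends $x_e$ lie on a subpath of length at most $4W$, so the corresponding edges weigh at most $6W$ in total. Therefore
\[
d_{H_1}(x,y)-d(x,y)\le\frac\gamma M\sum_{e\in P}w(e)v_e\le\frac\gamma M\cdot6W\mu(N(P))\le\eps W .
\]

Each of the other sets $N(P)$ holds at least an $M/(3n)$ fraction of the total mass. The greedy algorithm thus finds a set $S$ of $O(\sqrt n\log n)$ vertices that meets all of them. For such a path $P$, choose $s\in S$ and $z\in P$ with $d(s,z)\le(1+\gamma)W$. Follow a shortest path from $s$ to $z$, continue along $P$ to $x$, and remove any cycles. The resulting path $Q_x$ has edges of weight at most $2W$, and
\[
w(Q_x)\le d(s,z)+d(z,x)\le d(s,x)+4W .
\]
Define $Q_y$ in the same way, and assign the pairs $(Q_x,2W)$ and $(Q_y,2W)$ to $s$.

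Apply Lemma~\ref{lem:source} to each $s\in S$ with its assigned pairs, and let $H=H_1\cup\bigcup_{s\in S}T_s$. For $x,y$ as above,
\[
d_H(x,y)\le w(Q_x)+w(Q_y)+4\gamma W\le d(x,y)+(2+6\gamma)W=d(x,y)+(2+\eps)W .
\]
The size of $H$ is $O(n^{3/2}\log n)$ and its lightness is $O(\eps^{-2}\sqrt n\log^3n)$.
\end{proof}

\end{document}
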